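# Doubling a letter: a short proof of Kuno's theorem on the emergent Drinfeld equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuno proved that the solutions of the linearized emergent Drinfeld equations form a space isomorphic to the symmetric Kashiwara–Vergne Lie algebra in degrees at least two. We prove the whole theorem in about a page, from the definitions alone. For a special derivation, the emergent pentagon equation and the divergence condition both say that one function on words, obtained by doubling a letter in all possible ways, is constant on the words containing both letters. The argument does not use symmetry. In a supplement we deduce that, in degrees at least three, the emergent pentagon equation by itself describes the full Kashiwara–Vergne Lie algebra.

## 1. Introduction

### 1.1. The theorem

Let $A=\mathbb Q\langle x,y\rangle$, and let $L\subset A$ be the free Lie algebra on $x,y$. Their parts of degree $k$ are $A_k$ and $L_k$. Any field of characteristic zero may replace $\mathbb Q$.

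We write $\langle p,w\rangle$ for the coefficient of a word $w$ in $p\in A$, and $|p|$ for the class of $p$ in the space of cyclic words $A/[A,A]$. The symbols $a,a_1,a_2,\dots$ denote letters in $\{x,y\}$. For $p$ without constant term, define $\partial_ap$ and $\partial^ap$ by
$$p=\sum_a(\partial_ap)\,a=\sum_a a\,(\partial^ap).$$
Let $\iota$ be the anti-automorphism of $A$ with $\iota(a)=-a$. Let $R:L\to A$ be the linear map determined by $R(x)=R(y)=0$ and
$$R([p,q])=[R(p),q]+[p,R(q)]+\sum_a\Big((\partial_aq)\,a\,\iota(\partial_ap)-(\partial_ap)\,a\,\iota(\partial_aq)\Big).\tag{1}$$

Kuno's space $\mathfrak{grt}_1^{\rm em}$ consists of the $\varphi\in L$ satisfying
$$\varphi(y,0)-\varphi(x+y,0)=0,\tag{E}$$
$$(\partial_y\varphi)(x,y)+(\partial_y\varphi)(y,0)-(\partial_y\varphi)(x+y,0)-R(\varphi)=0,\tag{P}$$
$$[x,\varphi(y,x)]+[y,\varphi(x,y)]=0.\tag{S}$$
We call (P) the *emergent pentagon equation*.

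The Kashiwara–Vergne Lie algebra $\mathfrak{krv}_2$ consists of the pairs $(u,v)\in L\oplus L$ such that
$$[x,u]+[y,v]=0,\tag{KV1}$$
$$\operatorname{div}(u,v):=|x\,\partial_xu+y\,\partial_yv|=|f_0(x+y)+f_1(x)+f_2(y)|\tag{KV2}$$
for some one-variable series $f_0,f_1,f_2$. A pair is *special* if it satisfies (KV1), and *symmetric* if $u(x,y)=v(y,x)$. The symmetric elements of $\mathfrak{krv}_2$ form $\mathfrak{krv}_2^{\rm sym}$. Put
$$\nu^{\rm em}(\varphi)=(\varphi(y,x),\varphi(x,y)).$$

**Theorem 1** (Kuno [K, Theorem 1.1]).

(i) *For every $\varphi\in\mathfrak{grt}_1^{\rm em}$ we have $\nu^{\rm em}(\varphi)\in\mathfrak{krv}_2^{\rm sym}$.*

(ii) *The map $\nu^{\rm em}:\mathfrak{grt}_1^{\rm em}\to(\mathfrak{krv}_2^{\rm sym})_{\ge2}$ is a graded linear isomorphism.*

### 1.2. Previous work

Kuno's proof of (i) uses the characterization of $\mathfrak{krv}_2$ by the linearized intersection form and Turaev cobracket, due to Alekseev, Kawazumi, Kuno and Naef [AKKN1, AKKN2]. That characterization rests on the double divergence cocycle and on the determination of the center of the necklace Lie algebra.

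His proof of (ii) needs three further inputs:

- a second characterization from [AKKN2], for elements of divergence zero;
- the vanishing of the divergence on $\mathfrak{krv}_2$ in even degrees [AT];
- Drinfeld's elements $\sigma_3,\sigma_5,\dots\in\mathfrak{grt}_1$ [D], which are transported to $\mathfrak{grt}_1^{\rm em}$ and used to cancel the divergence in odd degrees.

More algebraic routes to (i) have appeared since. Howarth and Ren [HR, Theorem D] prove a version under an additional skew-symmetry hypothesis. They recover the divergence from $R$ by symmetrizing and passing to cyclic words. For symmetric special pairs of degree $k\ge3$, Ren [R, Theorem 1.4] shows that the divergence is $1/k$ times the cyclic class of a corrected, symmetrized pentagon defect. Since a polynomial is not determined by its cyclic class, this identity does not by itself give (ii). Ren presents the full equivalence [R, Theorem 1.2(2)] as a reformulation of Kuno's result.

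Kawamura and Maesaka [KM] use Écalle's flexion theory to obtain a related description of all Kashiwara–Vergne solutions by weak double shuffle relations.

### 1.3. What is new

We prove (i) and (ii) together by comparing coefficients, using none of the results above. There is no distinction between even and odd degrees, and no reduction to divergence zero. We know of no earlier proof of (ii) from the definitions alone. The argument gives the following stronger statement, in which symmetry plays no role.

**Theorem 2.** *Let $k\ge2$, and let $u,v\in L_k$ satisfy* (KV1). *Then $(u,v)$ satisfies* (KV2) *if and only if $v$ satisfies* (P).

Two elementary ingredients are known, and we reprove them. One is the formula for $R$ on words [K, §5.2]. The other is the rotation invariance of the polynomial attached to a special pair, which goes back to Drinfeld and Kontsevich (see [G, §5.4] and [S]). Our computation can be viewed as an elementary version, at the level of words, of Ren's identity and of the formula from [AKKN2] recalled in [K, Remark 6.2].

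Section 2 is the complete proof of Theorems 1 and 2. Section 3 is a supplement and is not needed for either.

## 2. The proof

We use two facts about Lie polynomials. First, $\iota(p)=-p$ for $p\in L$, by induction on brackets. Second, the words $x^k$ and $y^k$ do not occur in elements of $L_k$ when $k\ge2$, because brackets vanish when $x$ or $y$ is set to zero.

For a word $w=a_1\cdots a_r$ and $1\le i\le r$, let
$$w^{(i)}=a_1\cdots a_{i-1}\,a_ia_i\,a_{i+1}\cdots a_r$$
be the word with its $i$-th letter doubled.

**Lemma 3.** *For $p\in L$ and a word $w$ of length $r$, we have $\langle R(p),w\rangle=-\sum_{i=1}^r\langle p,w^{(i)}\rangle$.*

*Proof.* Let $m:A\to A$ be the linear map that replaces two adjacent equal letters of a word by one, summed over all positions where this is possible. For example, $m(xxxy)=2xxy$. Then $\langle m(p),w\rangle=\sum_i\langle p,w^{(i)}\rangle$, so we must show that $R=-m$ on $L$.

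In a product of two nonempty words, an adjacent pair of letters lies in the first word, in the second, or across the junction. Hence, for $p,q$ without constant term,
$$m(pq)=m(p)\,q+p\,m(q)+\sum_a(\partial_ap)\,a\,(\partial^aq).$$
For $q\in L$, applying $\iota$ to $q=\sum_a(\partial_aq)a$ gives $\partial^aq=\iota(\partial_aq)$. Substituting this in $m(qp)-m(pq)$ shows that $-m$ satisfies (1) on $L$. Also $m(x)=m(y)=0$, so $R=-m$ on $L$. ∎

Now let $v\in L_k$ with $k\ge2$, and put $c=\langle v,x^{k-1}y\rangle$. Then $(\partial_yv)(s,0)=cs^{k-1}$, so (P) for $v$ reads
$$\partial_yv-R(v)=c\big((x+y)^{k-1}-y^{k-1}\big).$$
By Lemma 3, this says that for every word $w$ of length $k-1$,
$$\sum_{i=1}^{k-1}\langle v,w^{(i)}\rangle+\langle v,wy\rangle=\begin{cases}c,& w\ne y^{k-1},\\ 0,& w=y^{k-1}.\end{cases}\tag{2}$$
The cases $w=x^{k-1}$ and $w=y^{k-1}$ of (2) always hold, since $\langle v,x^k\rangle=\langle v,y^k\rangle=0$.

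**Proof of Theorem 2.** By (KV1) we may put
$$h=ux+vy=xu+yv.$$
Comparing the two expressions gives $\langle h,wa\rangle=\langle h,aw\rangle$ for every word $w$ and letter $a$. Thus the coefficients of $h$ are invariant under rotation of words. For a word $W$ of length $k$, define
$$D(W)=\sum_{i=1}^k\langle h,W^{(i)}\rangle .$$
Rotating $W$ permutes the summands, so $D$ is also invariant under rotation. Call a word *mixed* if it contains both letters.

*(a) Equation* (P) *holds for $v$ if and only if $D$ is constant on the mixed words ending in $y$.*

The part of $h$ ending in $y$ is $vy$, so the left side of (2) is $D(wy)$. The two automatic cases of (2) give $D(x^{k-1}y)=c$ and $D(y^k)=0$. Hence (2) says exactly that $D(wy)=D(x^{k-1}y)$ whenever $wy$ is mixed.

*(b) Equation* (KV2) *holds if and only if $D$ is constant on all mixed words.*

Let $N$ be the linear map sending a cyclic word of length $k$ to the sum of its $k$ rotations, counted with multiplicity. It is injective, because $|N(t)|=kt$.

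We have $\operatorname{div}(u,v)=|d|$, where $d=(\partial_xu)x+(\partial_yv)y$. From $h=ux+vy$ we read off $\langle d,wa\rangle=\langle h,waa\rangle$. So for $W=a_1\cdots a_k$,
$$\begin{aligned}
\langle N\operatorname{div}(u,v),W\rangle&=\sum_{i=1}^k\langle d,\;a_{i+1}\cdots a_k\,a_1\cdots a_i\rangle\\
&=\sum_{i=1}^k\langle h,\;a_{i+1}\cdots a_k\,a_1\cdots a_i\,a_i\rangle=D(W),
\end{aligned}\tag{3}$$
where the last step uses the rotation invariance of $h$.

For $s=x,\ y,\ x+y$, the polynomial $s^k$ is rotation invariant, so $N|s^k|=ks^k$. By (3) and the injectivity of $N$, equation (KV2) therefore holds if and only if
$$\sum_WD(W)\,W\in\operatorname{span}\{x^k,\ y^k,\ (x+y)^k\}.$$
Since $(x+y)^k$ is the sum of all words of length $k$, this proves (b).

Every mixed word can be rotated to end in $y$, so the conditions on $D$ in (a) and (b) are equivalent. ∎

**Proof of Theorem 1.** All the conditions are linear and can be checked degree by degree. The map $\nu^{\rm em}$ is linear and preserves degree. So we may work in a single degree $k$.

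If $k=1$ and $\varphi=\alpha x+\beta y$, then (E) gives $\alpha=0$ and (P) gives $\beta=0$. Thus $\mathfrak{grt}_1^{\rm em}$ vanishes in degree one.

If $k\ge2$, then (E) holds automatically. The map $\nu^{\rm em}$ is a bijection from $L_k$ onto the symmetric pairs in $L_k\oplus L_k$, with inverse $(u,v)\mapsto v$. Equation (S) for $\varphi$ is equation (KV1) for $\nu^{\rm em}(\varphi)$. When it holds, Theorem 2 says that (P) for $\varphi$ is equivalent to (KV2) for $\nu^{\rm em}(\varphi)$. This proves (i) and (ii). ∎

**Remark.** For $(u,v)\in\mathfrak{krv}_2$ of degree $k\ge2$, the function $D$ equals $c$ on mixed words and vanishes on $x^k$ and $y^k$. So (3) gives
$$\operatorname{div}(u,v)=\frac ck\,\big|(x+y)^k-x^k-y^k\big|.$$
Thus the theorems also hold with the form $|f(x)+f(y)-f(x+y)|$ of the divergence condition used in [AT].

**Example.** For $u=[y,[y,x]]$ and $v=[x,[x,y]]$ we get
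$$h=xxyy+xyyx+yyxx+yxxy-2xyxy-2yxyx.$$
Up to rotation, the mixed words of length three are $xxy$ and $xyy$. The single check $D(xxy)=D(xyy)=1$ verifies both (P) and (KV2).

## 3. Supplement: the emergent pentagon equation alone

Kuno asks whether (E) and (P) imply (S) [K, §4.3]. He also recalls the question of Alekseev and Torossian whether $\mathfrak{krv}_2^{\rm sym}=\mathfrak{krv}_2$ [AT, Remark 8.10]. We do not settle these questions, but we show that they coincide in each degree $k\ge3$. The following statement is close in spirit to the main theorem of [KM].

**Proposition 4.** *For $k\ge3$, the map $(u,v)\mapsto v$ is an isomorphism from $(\mathfrak{krv}_2)_k$ onto the space of solutions of* (P) *in $L_k$. Consequently,* (P) *implies* (S) *in degree $k$ if and only if $(\mathfrak{krv}_2)_k=(\mathfrak{krv}_2^{\rm sym})_k$.*

*Proof.* Let $v\in L_k$ satisfy (P), that is, (2). We show that exactly one $u\in L_k$ satisfies (KV1). Theorem 2 then gives the first assertion. The second follows because (S) says that this $u$ is $v(y,x)$.

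Since $\iota(v)=-v$, reversing a word multiplies its coefficient in $v$ by $(-1)^{k-1}$.

*Step 1: if $k$ is even, then $c=0$.* Put $e=\langle v,x^{k-2}yy\rangle$. By reversal, the coefficients of $yyx^{k-2}$, $yx^{k-1}$ and $yx^{k-2}y$ in $v$ are $-e$, $-c$ and $0$. Equation (2) for $w=x^{k-2}y$ and for $w=yx^{k-2}$ gives
$$(k-2)c+2e=c,\qquad -e-(k-2)c=c.$$
Eliminating $e$ yields $(k+1)c=0$.

*Step 2: $\langle v,yw\rangle=\langle v,wy\rangle$ for every word $w$ of length $k-1$.* Apply (2) to the reverse of $w$, and then reverse every word on the left side. By Step 1, $(-1)^{k-1}c=c$. The result is therefore (2) for $w$, with $\langle v,yw\rangle$ in place of $\langle v,wy\rangle$. Subtracting the two equations proves the claim.

*Step 3: existence and uniqueness of $u$.* This step is a criterion of Schneps [S, Theorem 2.1], and we include a proof. By Step 2, no word occurring in $p=[v,y]$ both begins and ends with $y$. Every word occurring in $p$ contains $y$.

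For each $r\ge1$, encode the words containing $y$ exactly $r$ times as commutative monomials:
$$x^{i_0}yx^{i_1}\cdots yx^{i_r}\longmapsto z_0^{i_0}z_1^{i_1}\cdots z_r^{i_r}.$$
Then $\operatorname{ad}x$ becomes multiplication by $z_0-z_r$. In particular, $\operatorname{ad}x$ is injective on $L_k$, which gives uniqueness.

Let $P_r$ encode the corresponding part of $p$. We have just seen that $P_r(0,z_1,\dots,z_{r-1},0)=0$. As $p$ is a Lie polynomial with no linear term, $p(x+t,y)=p(x,y)$ for every scalar $t$. Thus $P_r$ is unchanged when $t$ is added to all its variables. It follows that $P_r$ vanishes whenever $z_0=z_r$, so it is divisible by $z_0-z_r$. Hence $p=[x,b]$ for some $b\in A_k$.

By the Poincaré–Birkhoff–Witt theorem, symmetrization $\operatorname{Sym}(L)\to A$ is an isomorphism of graded $L$-modules for the adjoint action. It provides a graded projection $\pi:A\to L$ commuting with $\operatorname{ad}x$. Then $u=\pi(b)$ satisfies $[x,u]=\pi(p)=[v,y]$, which is (KV1). ∎

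The restriction $k\ge3$ is necessary. In degree two, $v=[x,y]$ satisfies (E) and (P), but no $u\in L_2$ satisfies (KV1) with it.
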